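\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\R}{\mathbb R}
\newcommand{\Wo}[1]{\overset{\circ}{W}{}^1_{#1}}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]

\begin{document}

\title{A short proof of solvability for planar elliptic equations with a singular drift}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Chernobai and Shilkin on the unique solvability in $W^1_p(\Om)$, $p>2$, of the planar Dirichlet problem for $-\Delta u+(b-\al x/|x|^2)\cdot\nabla u=-\Div f$. Here $b$ is a solenoidal field in weak $L_2$, and $u(0)=0$ is required if $\al<0$. One application of the Lax--Milgram lemma and one of Gehring's lemma cover all $\al\in\R$. No De Giorgi--Moser estimates are needed.
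\end{abstract}

\section{Introduction and Main Results}

Let $\Om\subset\R^2$ be a bounded domain containing the origin, and let $\al\in\R$. This paper concerns the problem
\begin{equation}\label{Problem}
\left\{\quad\begin{gathered}
-\Delta u+a\cdot\nabla u=-\Div f\quad\text{in }\Om,\\
u|_{\partial\Om}=0,
\end{gathered}\right.
\qquad\quad a:=b-\al\frac{x}{|x|^2},
\end{equation}
where
\begin{equation}\label{Assumption_b}
b\in L_{2,w}(\Om),\qquad \Div b=0\quad\text{in }\mathcal D'(\Om),
\end{equation}
and $\|b\|_{L_{2,w}(\Om)}:=\sup_{\lambda>0}\lambda\,|\{x\in\Om:|b(x)|>\lambda\}|^{1/2}$. The full drift satisfies $\|a\|_{L_{2,w}(\Om)}\le 2\|b\|_{L_{2,w}(\Om)}+2\sqrt\pi\,|\al|$, so $a\in L_s(\Om)$ for $1\le s<2$. Its divergence is $-2\pi\al\delta_0$, that is,
\begin{equation}\label{Div_a}
\int a\cdot\nabla\eta\,dx=2\pi\al\,\eta(0),\qquad \eta\in C_0^\infty(\Om).
\end{equation}
Let $Q_R(y)$ be the open square $y+(-R,R)^2$. Of the boundary we ask only that, for some $\theta>0$,
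\begin{equation}\label{Density}
|Q_R(y)\setminus\Om|\ge\theta\,|Q_R(y)|\qquad\text{for all }y\in\partial\Om,\ R>0.
\end{equation}
Since $\Om$ is bounded, it is enough to check this for small $R$. Thus all bounded Lipschitz domains, and in particular all bounded $C^1$ domains, are allowed.

Chernobai and Shilkin \cite{CS} studied \eqref{Problem} as a model for the scalar equations of axially symmetric Navier--Stokes flows, and solved it for both signs of $\al$. The case $\al\ge0$ belongs to the theory of critical drifts with $\Div a\le0$, see Kim and Tsai \cite{KT}, Kwon \cite{Kwon}, and \cite{CS2}. The case $\al<0$ lies outside that theory. A three-dimensional version of it is treated in \cite{CS3}, together with a H\"older estimate obtained by De Giorgi's method.

Put
$$
\mathcal B[u,\eta]:=\int\eta\,a\cdot\nabla u\,dx .
$$
If $u\in W^1_p(\Om)$ with $p>2$, then $a\cdot\nabla u\in L_r(\Om)$ for some $r>1$. Hence $\mathcal B[u,\cdot\,]$ is a bounded functional on $\Wo2(\Om)$, and the following definition from \cite{CS} makes sense.

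\begin{definition}
Let $p>2$ and $f\in L_p(\Om)$. A $p$-weak solution of \eqref{Problem} is a function $u\in\Wo p(\Om)$ such that
\begin{equation}\label{Weak}
\int\nabla u\cdot\nabla\eta\,dx+\mathcal B[u,\eta]=\int f\cdot\nabla\eta\,dx
\qquad\text{for all }\eta\in\Wo2(\Om).
\end{equation}
\end{definition}

The sign of $\al$ enters through the following formula, cf.\ \cite[Proposition 1.1]{CS}.

\begin{proposition}
If $p>2$ and $u,\eta\in\Wo p(\Om)$, then
\begin{equation}\label{Parts}
\mathcal B[u,\eta]+\mathcal B[\eta,u]=2\pi\al\,u(0)\eta(0).
\end{equation}
\end{proposition}

\begin{proof}
For $u,\eta\in C_0^\infty(\Om)$ this is \eqref{Div_a} applied to $u\eta$. Both sides are continuous on $\Wo p(\Om)\times\Wo p(\Om)$, because $a\in L_{p/(p-1)}(\Om)$ and $\Wo p(\Om)$ is imbedded in $C(\bar\Om)$.
\end{proof}

For $\al<0$ uniqueness requires an extra condition. As noted in \cite{CS}, the function $|x|^{|\al|}-1$ solves \eqref{Problem} in the unit disc with $b=f=0$.

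We prove the next two theorems. For simply connected $C^1$ domains they are Theorems 1.1 and 1.2 of \cite{CS}.

\begin{theorem}\label{T1}
Let $\al\ge0$ and $q>2$, and let \eqref{Assumption_b} and \eqref{Density} hold. There are $p\in(2,q)$ and $C>0$, depending only on $q$, $\Om$, $\al$ and $\|b\|_{L_{2,w}(\Om)}$, with the following property. For each $f\in L_q(\Om)$ the problem \eqref{Problem} has exactly one $p$-weak solution, and
\begin{equation}\label{Main}
\|u\|_{W^1_p(\Om)}\le C\,\|f\|_{L_q(\Om)} .
\end{equation}
\end{theorem}

\begin{theorem}\label{T2}
Let $\al<0$ and $q>2$, and let \eqref{Assumption_b} and \eqref{Density} hold. There are $p\in(2,q)$ and $C>0$, depending only on $q$, $\Om$, $\al$ and $\|b\|_{L_{2,w}(\Om)}$, with the following property. For each $f\in L_q(\Om)$ the problem \eqref{Problem} has exactly one $p$-weak solution with $u(0)=0$, and \eqref{Main} holds for it.
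\end{theorem}

Most of \cite{CS} is devoted to Theorem \ref{T2}. There \eqref{Main} is deduced from a H\"older estimate, which is proved by Moser iteration and De Giorgi's level set argument. Existence is then obtained from the substitution $u=|x|^{|\al|}w$, the Leray--Schauder theorem and a solenoidal extension of $b$ in $L_{2,w}$. We replace all of these steps by two observations.
\begin{itemize}
\item For $\al<0$ one should solve $-\Delta u+\Div(au)=-\Div f$ instead of \eqref{Problem}. This problem is coercive, and its solutions of class $W^1_p$ vanish at the origin automatically.
\item The Caccioppoli inequality for $u-k$ then has a single bad term, a multiple of $k^2$. Testing the equation with the cut-off function itself bounds $k$ by quantities that are allowed in a reverse H\"older inequality (Lemma \ref{Key}).
\end{itemize}
Moreover, we apply Gehring's lemma only after passing to the limit in the approximation, so the approximate solutions need nothing beyond energy estimates.

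Several ingredients come from earlier work. For $\al\ge0$ the route through a reverse H\"older inequality is that of \cite{CS} and \cite{Kwon}, and \cite{Kwon} also uses mollified drifts on interior subdomains. Coercivity of the divergence form problem for $\Div a\ge0$ is classical, see for instance \cite{KT}. The passage from $u(0)=0$ to the divergence form occurs in the proof of \cite[Theorem 2.3]{CS}; we use the converse. Testing with a cut-off function to detect the point source occurs in \cite[Lemma 3.4]{CS}, following \cite{CSTY} and \cite{Tsai}, where it gives a lower bound for the measure of a level set. Our contribution is to insert that identity directly into the Caccioppoli inequality. Finally, retaining a local energy inequality in a weak limit is a device from the Navier--Stokes theory \cite{CKN}, from which we also borrow the word ``suitable''.

Section \ref{S_Higher} establishes higher integrability for suitable solutions. Section \ref{S_Proof} constructs such solutions and proves both theorems. The Appendix lists three standard facts of real analysis.

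\medskip
Our notation is as follows. The space $\Wo p(\Om)$ is the completion of $C_0^\infty(\Om)$ in the norm of the Sobolev space $W^1_p(\Om)$. Its elements, as well as $a$ and $f$, are extended by zero to $\R^2$. Integrals with no indicated domain are taken over $\R^2$. For a square $Q$ we write
$$
(g)_Q:=\frac1{|Q|}\int_Q g\,dx,\qquad
\av{g}{s,Q}:=\Big(\frac1{|Q|}\int_Q|g|^s\,dx\Big)^{1/s}.
$$
Constants $C$ depend at most on $q$, $\Om$, $\al$ and $\|b\|_{L_{2,w}(\Om)}$. Conditions \eqref{Assumption_b} and \eqref{Density} are in force throughout, and
$$
\kappa:=0\quad\text{if }\al\ge0,\qquad\qquad \kappa:=-2\pi\al\quad\text{if }\al<0 .
$$

\section{Higher Integrability of Suitable Solutions}\label{S_Higher}

Let $\zeta\in C_0^\infty(\R^2)$, $0\le\zeta\le1$, and $k\in\R$. We call the pair $(\zeta,k)$ \emph{admissible} if $\supp\zeta\subset\Om$ or $k=0$.

\begin{definition}\label{Suitable}
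Let $f\in L_2(\Om)$. A function $u\in\Wo2(\Om)$ is a suitable solution if it has the following two properties.

{\rm (i)} The identity
\begin{equation}\label{Div_form}
\int(\nabla u-ua-f)\cdot\nabla\eta\,dx=0
\end{equation}
holds for all $\eta\in C_0^\infty(\Om\setminus\{0\})$. If $\al<0$, it holds for all $\eta\in C_0^\infty(\Om)$.

{\rm (ii)} For every admissible pair $(\zeta,k)$,
\begin{equation}\label{Local_energy}
\begin{split}
\int\zeta^2|\nabla u|^2dx\ \le\ &\kappa\,k^2\zeta(0)^2\\
&+10\int\Big[(u-k)^2\big(|\nabla\zeta|^2+|a||\nabla\zeta|\big)+\zeta^2|f|^2\Big]dx .
\end{split}
\end{equation}
\end{definition}

These integrals converge because $a\in L_{3/2}(\Om)$ and $u\in L_6(\Om)$. The first term on the right of \eqref{Local_energy} is controlled by the next lemma.

\begin{lemma}\label{Key}
If $u$ is a suitable solution and $(\zeta,k)$ is admissible, then
$$
\kappa\,|k|\,\zeta(0)\le\int\big(|\nabla u|+|a||u-k|+|f|\big)|\nabla\zeta|\,dx .
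$$
\end{lemma}

\begin{proof}
We may suppose that $\al<0$ and $k\ne0$. Then $\zeta\in C_0^\infty(\Om)$, and \eqref{Div_form} and \eqref{Div_a} with $\eta=\zeta$ give
\[
\int\big(\nabla u-(u-k)a-f\big)\cdot\nabla\zeta\,dx
=k\int a\cdot\nabla\zeta\,dx=-\kappa\,k\,\zeta(0).\qedhere
\]
\end{proof}

\begin{theorem}\label{Higher}
Let $\al\in\R$ and $q>2$. There is $p\in(2,q)$, depending only on $q$, $\Om$, $\al$ and $\|b\|_{L_{2,w}(\Om)}$, such that every suitable solution with $f\in L_q(\Om)$ belongs to $\Wo p(\Om)$ and satisfies \eqref{Main}.
\end{theorem}

\begin{proof}
Take any $x_0\in\R^2$ and $R>0$, and put
$$
Q:=Q_{2R}(x_0),\quad Q':=Q_{3R/2}(x_0),\quad
G:=\av{\nabla u}{3/2,Q},\quad F:=\av{f}{2,Q}.
$$
We claim that
\begin{equation}\label{Reverse}
\av{\nabla u}{2,Q_R(x_0)}\le C\,(G+F).
\end{equation}
If $Q'\cap\Om=\emptyset$, the left side is zero, so assume that $Q'$ meets $\Om$. Fix $\zeta\in C_0^\infty(Q')$ with $0\le\zeta\le1$, $\zeta=1$ on $Q_R(x_0)$ and $|\nabla\zeta|\le C/R$.

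If $Q'\subset\Om$, let $k:=(u)_Q$. Otherwise let $k:=0$. In the second case $Q'$ contains a point $y\in\partial\Om$, and $Q_{R/2}(y)\subset Q$. By \eqref{Density}, $u$ then vanishes on a subset of $Q$ of measure at least $\theta|Q|/16$. In both cases $(\zeta,k)$ is admissible, and Propositions \ref{A1} and \ref{A2} give
$$
\av{a}{3/2,Q}\le C/R,\qquad \av{u-k}{6,Q}\le CRG .
$$
By H\"older's inequality, the integral on the right of \eqref{Local_energy} is at most
$$
C\,\av{u-k}{6,Q}^2\big(1+R\,\av{a}{3/2,Q}\big)+CR^2F^2\ \le\ CR^2(G+F)^2 .
$$
In the same way Lemma \ref{Key} yields
$$
\kappa\,|k|\,\zeta(0)\le CR\,\big(G+\av{a}{3/2,Q}\av{u-k}{6,Q}+F\big)\le CR\,(G+F).
$$
So the term $\kappa k^2\zeta(0)^2$ is at most $C\kappa^{-1}R^2(G+F)^2$ if $\al<0$, and it is zero if $\al\ge0$. Dividing \eqref{Local_energy} by $|Q_R(x_0)|$, we obtain \eqref{Reverse}.

Now apply Gehring's lemma (Proposition \ref{A3}) and use its conclusion on a fixed square containing $\Om$. For some $p\in(2,q)$ with the stated dependence,
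$$
\|\nabla u\|_{L_p(\Om)}\le C\big(\|\nabla u\|_{L_2(\Om)}+\|f\|_{L_p(\Om)}\big).
$$
Inequality \eqref{Local_energy} with $k=0$ and $\zeta=1$ on $\Om$ gives $\|\nabla u\|_{L_2(\Om)}^2\le10\|f\|_{L_2(\Om)}^2$. Also $\|u\|_{L_p(\Om)}\le C\|\nabla u\|_{L_2(\Om)}$ by the Sobolev inequality. This proves \eqref{Main}.

It remains to check the boundary condition. The function $u\in W^1_p(\R^2)$ is continuous and vanishes a.e.\ outside $\Om$. By \eqref{Density} it vanishes at every point of $\partial\Om$. Hence the functions $\operatorname{sign}(u)\max\{|u|-\delta,0\}$, $\delta>0$, have compact support in $\Om$. They tend to $u$ in $W^1_p(\Om)$ as $\delta\to0$, so $u\in\Wo p(\Om)$.
\end{proof}

\section{Proof of Main Results}\label{S_Proof}

We first construct a suitable solution by mollifying the whole drift.

\begin{proposition}\label{Existence}
For every $\al\in\R$ and $f\in L_2(\Om)$ a suitable solution exists.
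\end{proposition}

\begin{proof}
Let $\rho_\ep\ge0$ be a standard mollifier supported in $\{|x|<\ep\}$. For small $\ep>0$ put
$$
a_\ep:=\rho_\ep*a,\qquad \Om_\ep:=\{x\in\Om:\dist(x,\partial\Om)>\ep\}.
$$
Then $a_\ep\in C_0^\infty(\R^2)$ and $a_\ep\to a$ in $L_{3/2}(\R^2)$. By \eqref{Div_a} we have $\Div a_\ep=-2\pi\al\rho_\ep$ in $\Om_\ep$, and therefore
\begin{equation}\label{Quadratic}
\int w\,a_\ep\cdot\nabla w\,dx=\pi\al\int\rho_\ep w^2dx,\qquad w\in\Wo2(\Om_\ep).
\end{equation}
We look for $u_\ep\in\Wo2(\Om_\ep)$ such that, for all $\eta\in\Wo2(\Om_\ep)$,
\begin{equation}\label{Approx}
\int\big(\nabla u_\ep\cdot\nabla\eta+\eta\,a_\ep\cdot\nabla u_\ep+\kappa\rho_\ep u_\ep\eta\big)dx=\int f\cdot\nabla\eta\,dx .
\end{equation}
The bilinear form on the left is bounded. By \eqref{Quadratic} and the equality $\pi\al+\kappa=\pi|\al|$, its quadratic form is $\int(|\nabla w|^2+\pi|\al|\rho_\ep w^2)\,dx$. The Lax--Milgram lemma thus provides $u_\ep$, and $\|\nabla u_\ep\|_{L_2(\Om)}\le\|f\|_{L_2(\Om)}$. Along a sequence $\ep\to0$, the functions $u_\ep$ converge to some $u$ weakly in $\Wo2(\Om)$ and strongly in $L_6(\Om)$. We verify Definition \ref{Suitable} for this $u$.

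(i) Let $\eta\in C_0^\infty(\Om)$. For small $\ep$, integration by parts in the drift term of \eqref{Approx} gives
$$
\int(\nabla u_\ep-u_\ep a_\ep-f)\cdot\nabla\eta\,dx=-(2\pi\al+\kappa)\int\rho_\ep u_\ep\eta\,dx .
$$
The right side is zero if $\al<0$. It is also zero for small $\ep$ if $0\notin\supp\eta$. Since $u_\ep a_\ep\to ua$ in $L_1(\Om)$, we obtain \eqref{Div_form} in both cases.

(ii) Let $(\zeta,k)$ be admissible and put $v:=u_\ep-k$. For small $\ep$, both $\zeta v$ and $\zeta^2v$ lie in $\Wo2(\Om_\ep)$. Take $\eta=\zeta^2v$ in \eqref{Approx} and $w=\zeta v$ in \eqref{Quadratic}. The result is
\begin{multline*}
\int\zeta^2|\nabla v|^2dx+\int\rho_\ep\zeta^2\big(\pi\al v^2+\kappa u_\ep v\big)dx\\
=\int\Big[\zeta v^2a_\ep\cdot\nabla\zeta+\zeta^2f\cdot\nabla v+2\zeta v\,(f-\nabla v)\cdot\nabla\zeta\Big]dx .
\end{multline*}
We have $\pi\al v^2+\kappa u_\ep v\ge-\kappa k^2/2$ pointwise. Indeed, the left side of this inequality equals $\pi\al v^2$ if $\al\ge0$, and it equals $\kappa(u_\ep^2-k^2)/2$ if $\al<0$. By Young's inequality, the expression in square brackets is at most
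$$
\tfrac12\zeta^2|\nabla v|^2+v^2\big(5|\nabla\zeta|^2+|a_\ep||\nabla\zeta|\big)+2\zeta^2|f|^2 .
$$
Consequently,
\begin{multline*}
\int\zeta^2|\nabla u_\ep|^2dx\le\kappa k^2\int\rho_\ep\zeta^2dx\\
+10\int\Big[(u_\ep-k)^2\big(|\nabla\zeta|^2+|a_\ep||\nabla\zeta|\big)+\zeta^2|f|^2\Big]dx .
\end{multline*}
The right side tends to that of \eqref{Local_energy}, because $\int\rho_\ep\zeta^2dx\to\zeta(0)^2$, $(u_\ep-k)^2\to(u-k)^2$ in $L_3(\supp\zeta)$, and $a_\ep\to a$ in $L_{3/2}(\R^2)$. The left side is weakly lower semicontinuous, so \eqref{Local_energy} follows.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T1} and \ref{T2}]
Let $f\in L_q(\Om)$, and let $u$ be the suitable solution from Proposition \ref{Existence}. By Theorem \ref{Higher}, $u$ lies in $\Wo p(\Om)$ and satisfies \eqref{Main}. Hence
$$
\ell(\eta):=\int(\nabla u-f)\cdot\nabla\eta\,dx+\mathcal B[u,\eta]
$$
is a bounded linear functional on $\Wo2(\Om)$. By \eqref{Parts},
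\begin{equation}\label{Ell}
\ell(\eta)=\int(\nabla u-ua-f)\cdot\nabla\eta\,dx+2\pi\al\,u(0)\eta(0),\qquad\eta\in C_0^\infty(\Om).
\end{equation}
Together with \eqref{Div_form}, this shows that $\ell$ vanishes on $C_0^\infty(\Om\setminus\{0\})$.

This subspace is dense in $\Wo2(\Om)$. To see this, fix $\chi\in C_0^\infty(\R^2)$ equal to $1$ near the origin. For $\eta\in C_0^\infty(\Om)$, the functions $(1-\chi(x/r))\eta(x)$ stay bounded in $W^1_2(\Om)$ and tend to $\eta$ in $L_2(\Om)$ as $r\to0$. So they tend to $\eta$ weakly in $\Wo2(\Om)$, which suffices. Thus $\ell=0$, and $u$ is a $p$-weak solution.

If $\al<0$, then \eqref{Div_form} holds for every $\eta\in C_0^\infty(\Om)$, and \eqref{Ell} becomes $0=2\pi\al\,u(0)\eta(0)$. Therefore $u(0)=0$.

For uniqueness, let $w$ be the difference of two $p$-weak solutions, both vanishing at the origin if $\al<0$. By \eqref{Weak} and \eqref{Parts},
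$$
\int|\nabla w|^2dx+\pi\al\,w(0)^2=0 .
$$
The second term is nonnegative if $\al\ge0$ and zero if $\al<0$. Hence $w=0$.
\end{proof}

\section{Appendix}

The following facts were used in Section \ref{S_Higher}. None of them involves the equation.

\begin{proposition}\label{A1}
Let $M:=\|g\|_{L_{2,w}(\R^2)}<\infty$ and $1\le s<2$. Then $\av{g}{s,Q}\le C(s)\,M\,|Q|^{-1/2}$ for every square $Q$.
\end{proposition}

\begin{proof}
Integrating the distribution function, we get
\[
\int_Q|g|^sdx\le s\int_0^\infty\lambda^{s-1}\min\{|Q|,M^2\lambda^{-2}\}\,d\lambda=\frac2{2-s}\,M^s|Q|^{1-s/2}.\qedhere
\]
\end{proof}

\begin{proposition}\label{A2}
Let $Q$ be a square and $u\in W^1_{3/2}(Q)$. With an absolute constant $C_0$,
$$
\av{u-(u)_Q}{6,Q}\le C_0\,|Q|^{1/2}\av{\nabla u}{3/2,Q}.
$$
If $u=0$ on a set $E\subset Q$ with $|E|\ge\sigma|Q|$, $\sigma>0$, then also
$$
\av{u}{6,Q}\le C_0\,(1+\sigma^{-1/6})\,|Q|^{1/2}\av{\nabla u}{3/2,Q}.
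$$
\end{proposition}

\begin{proof}
The first estimate is the Sobolev--Poincar\'e inequality in the plane. The second follows from it, since $|(u)_Q|\,|E|^{1/6}\le\|u-(u)_Q\|_{L_6(Q)}$.
\end{proof}

The last fact is Gehring's lemma \cite{Gehring} in the form due to Giaquinta and Modica. It is \cite[Chapter V, Proposition 1.1]{Giaquinta}, applied to $|g|^{3/2}$ with exponent $4/3$.

\begin{proposition}\label{A3}
Let $q>2$, $g\in L_{2,\rm loc}(\R^2)$ and $h\in L_{q,\rm loc}(\R^2)$. Suppose that for all $x_0\in\R^2$ and $R>0$
$$
\av{g}{2,Q_R(x_0)}\le K\big(\av{g}{3/2,Q_{2R}(x_0)}+\av{h}{2,Q_{2R}(x_0)}\big).
$$
Then there are $p\in(2,q)$ and $K'>0$, depending only on $K$ and $q$, such that for all $x_0$ and $R$
$$
\av{g}{p,Q_R(x_0)}\le K'\big(\av{g}{2,Q_{2R}(x_0)}+\av{h}{p,Q_{2R}(x_0)}\big).
$$
\end{proposition}

\end{document}
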